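\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Lee}{\mathbb{L}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zn}{\mathbb{Z}/n}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\hMU}{\hat{MU}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Sing}{\mathrm{Sing}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\colim}{\mathrm{colim}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Dh}{\mathcal{D}}
\newcommand{\Fh}{\mathcal{F}}
\newcommand{\Gh}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
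\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof}}{\mbox{}\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{The Bott Exponent of Algebraic Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth scheme of dimension $d$ over a field of $\ell$-cohomological dimension $c$ which contains the relevant roots of unity. The kernel of the map from algebraic to \'etale cobordism of $X$ with $\Z/\ell^{\nu}$-coefficients is annihilated by the $\lfloor (d+c-1)/2\rfloor$-th power of the Bott element. We prove that this exponent is optimal over every such field, as soon as $d$ exceeds either $c$ or a constant depending only on $\ell^{\nu}$. In contrast to motivic cohomology, the exponent is therefore not bounded in terms of $d$. Over a separably closed field we find the optimal exponent in every dimension and every bidegree. We also determine the fields over which inverting the Bott element turns algebraic cobordism into \'etale cobordism.
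\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}

This paper measures how far the comparison map from algebraic to \'etale cobordism is from being injective. Throughout, $\ell$ is a prime, $n=\ell^{\nu}>2$, and $k$ is a field containing a primitive $n$-th root of unity $\zeta$. We put $c=\cd_{\ell}\,k$ and fix a Bott element $\beta\in MGL^{0,1}(k;\Zn)$ lifting $\zeta$.

For smooth schemes over a separably closed field, Quick \cite[Theorem 1.3]{Q1} constructed natural maps
$$\phi:MGL^{p,q}(X;\Zn)\longrightarrow \hMU^p_{\et}(X;\Zn).$$
He conjectured that they become an isomorphism when $\beta$ is inverted, and he suggested that this should hold over every field containing $\zeta$, see \cite[Conjecture 1.4 and \S 8.3]{Q1}. Over algebraically closed fields he reduced the conjecture in \cite{Q2} to the Hopkins--Morel spectral sequence, which was established by Hoyois \cite{Ho}. Elmanto, Levine, Spitzweck and {\O}stv{\ae}r \cite{ELSO} proved it for $c<\infty$, and in fact for all $MGL$-modules. Bachmann, Elmanto and {\O}stv{\ae}r \cite{BEO} went on to treat the motivic sphere spectrum.

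So for $c<\infty$ the kernel of $\phi$ is the $\beta$-power torsion. It remains to say which power is needed. In K-theory this is the problem of Bott stability, studied by Thomason \cite{Th}. Fix a dimension $d$ and set
$$\delta=d+c,\qquad e(p,q)=\min\left\{\delta-q,\ \left\lfloor\frac{\delta-1-(2q-p)}{2}\right\rfloor\right\}.$$

\begin{theorem}\label{upper}
Let $c<\infty$ and let $X$ be smooth over $k$ of dimension at most $d$.\\
1. The map $\phi$ is bijective in bidegree $(p,q)$ if $q\geq\delta$ or $2q-p\geq\delta-1$.\\
2. It is injective if $e(p,q)\leq 0$. Otherwise its kernel is annihilated by $\beta^{e(p,q)}$.
\end{theorem}

This upper bound follows quickly from \cite{Ho} and the norm residue theorem \cite{Vo}, and we do not claim it as new. Bachmann, Burklund and Xu prove a Quillen--Lichtenbaum property of $MGL$ of this kind in \cite[\S 6]{BBX}. Our main result is the matching lower bound. Note that $MGL^{p,q}(X;\Zn)$ vanishes unless $p\leq 2q$ and $p-q\leq d$.

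\begin{theorem}\label{main}
There is an integer $s$, depending only on $n$, with the following property. Let $k$ be any field as above with $c<\infty$. Let $p\leq 2q$ and $e=e(p,q)\geq 1$, and suppose that one of the following conditions holds:\\
1. $p-q\leq d$ and $2q-p>c-d$;\\
2. $p-q\leq d-s$ and $d\geq 2s$.\\
Then there are a smooth affine $k$-scheme $X$ of dimension $d$ and a class $\xi\in MGL^{p,q}(X;\Zn)$ with
$$\phi(\xi)=0\quad\mbox{and}\quad\beta^{e-1}\xi\neq 0.$$
\end{theorem}

If $d>c$, the first condition covers all bidegrees in which the group can be nonzero. In particular, we obtain the optimal exponent in every dimension and bidegree over every separably closed field, the algebraic closures of finite fields included. For $p=2q$ our classes are represented by cobordism cycles in the sense of Levine and Morel. The case $p=q=0$ gives the following statement.

\begin{cor}\label{exponent}
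Let $c<\infty$, and let $d>c$ or $d\geq 2s$. The least power of $\beta$ which annihilates the kernel of $\phi$ for all smooth $k$-schemes of dimension $d$ is $\beta^{\lfloor (d+c-1)/2\rfloor}$.
\end{cor}

The second case of Theorem \ref{main} has no counterpart in motivic cohomology. There the kernel of the map to \'etale cohomology is annihilated by $\beta^{d-1}$ over any field, by the norm residue theorem; compare \cite{Vi}. For cobordism in the fixed dimension $2s$, the exponent over $\C(t_1,\ldots,t_c)$ tends to infinity with $c$.

Classes in the kernel of the cycle map with finite coefficients were constructed by Bloch and Esnault \cite{BE}, Totaro \cite{To}, Schreieder \cite{Sc} and others. Addington and Elmanto \cite{AE} study, for individual complex varieties, the degree from which on the comparison map in K-theory is bijective. We know of no earlier example in which the Bott exponent exceeds the dimension.

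Our last result settles the general form of Quick's conjecture. Here $c$ may be infinite, and \'etale cobordism is complete with respect to its Postnikov tower, as profinite theories are.

\begin{theorem}\label{fields}
The following conditions on $k$ are equivalent.\\
1. The map $\colim_q\, MGL^{\ast,q}(X;\Zn)\to\hMU^{\ast}_{\et}(X;\Zn)$, with the colimit taken along $\beta$, is bijective for every smooth $k$-scheme $X$.\\
2. It is surjective for $X=\Spec k$.\\
3. We have $K^M_a(k)/\ell=0$ for some $a$.
\end{theorem}

Thus the conjecture fails over $\C(t_1,t_2,\ldots)$. The third condition holds if $c<\infty$; we do not know whether it is strictly weaker.

Theorem \ref{main} does not cover everything. For $d\leq c$ and $2q-p\leq c-d$, it leaves open the dimensions $d<2s$ and the diagonals $d-s<p-q\leq d$. Some restriction on $d$ is necessary, since $\phi$ is injective for $d=0$. We have not tried to minimize $s$. The schemes $X$ need not be geometrically connected.

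\subsection{Survey of the paper}

Section 2 fixes the notation and contains the proof of Theorem \ref{upper}.

In Section 3 we give a criterion for a cobordism class to remain nonzero on some affine open subscheme. It rests on the existence of ample divisors along which a given \'etale hypercover becomes a Nisnevich hypercover. These divisors are images of general hypersurfaces under finite maps, a device reminiscent of Koll\'ar's counterexample to the integral Hodge conjecture \cite{Ko}.

An \'etale class of Atiyah--Hirzebruch filtration greater than $\delta$ vanishes on every affine open subscheme. So we need algebraic classes with nonzero \'etale class in such a filtration. For $d>c$ they exist on projective spaces. For large $c$ the filtration must be far greater than twice the codimension. In Section 4 we construct such cycles, in bounded dimension, from the Adams self-map of the Moore spectrum and a long symbol.

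Section 5 combines the two constructions to prove Theorem \ref{main}. Section 6, which depends only on Section 2, proves Theorem \ref{fields}.

\section{Algebraic and \'etale cobordism}

We collect the known results that we use, define \'etale cobordism over an arbitrary field, and deduce the upper bound.

\subsection{Slices and the Bott element}

Smooth schemes are separated and of finite type. We work in the stable motivic category over $k$, with the exponential characteristic inverted, and we use its six operations and continuity \cite{CD}. For a motivic spectrum $F$ and a $k$-scheme $\pi:V\to\Spec k$ we write
$$F^V=\pi_{\ast}\pi^{\ast}F,\qquad\Gamma_q(V,F)=\map(\one,\Sigma^{0,q}F^V),\qquad F^{p,q}(V)=\pi_{-p}\Gamma_q(V,F).$$

Let $M$ be the mod $n$ Moore spectrum and $E=MGL\wedge M$. As $n\neq 2$, the identity of $M$ has order $n$, and $M$ has a multiplication $\mu$ with a two-sided unit. We need neither associativity nor commutativity of $\mu$. Through $\mu$, a class $z\in E^{p,q}(k)$ acts by an $MGL$-linear map $z:N\wedge M\to\Sigma^{p,q}N\wedge M$, naturally in the $MGL$-module $N$. A {\em Bott element} is a class $\beta\in E^{0,1}(k)$ whose Bockstein is the symbol $\{\zeta\}\in MGL^{1,1}(k)$. By $\beta^e$ we mean the $e$-fold iterate of its action, or the value of this iterate on $1$.

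The slice tower of $MGL$ is a tower of $MGL$-modules \cite{GRSO}. Hence $\beta$ acts on $f_jE=f_jMGL\wedge M$ and on $T_j=E/f_jE$. For these spectra we denote by $\Gamma_{\infty}$ the colimit of the $\Gamma_q$ along $\beta$. Let $\Lee=\bigoplus_{i\geq 0}\Lee_i$ be the Lazard ring. We use the following theorems.

\medskip\noindent
{\bf (A)} \cite[\S 8]{Ho}. The slices of $E$ are $f_iE/f_{i+1}E\simeq\Sigma^{2i,i}H\Zn\otimes\Lee_i$, compatibly with the action of $\Lee$. If $X$ is smooth of dimension $d$, then $(f_jE)^{p,q}(X)=0$ for $p-q+j>d$. Moreover $MGL^{a,a}(k)$ is the Milnor K-group $K^M_a(k)$, with the exponential characteristic inverted.

\medskip\noindent
{\bf (B)} \cite{Vo}. On smooth $k$-schemes we have $\Zn(q)\simeq\tau_{\leq q}R\epsilon_{\ast}\mu_n^{\otimes q}$, where $\epsilon$ is the map from the \'etale to the Zariski site. If we trivialize $\mu_n$ by $\zeta$, then $\beta$ acts as the canonical map from $\tau_{\leq q}$ to $\tau_{\leq q+1}$.

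\medskip\noindent
{\bf (C)} If $c<\infty$, then $\Gamma_{\infty}(V,H\Zn)\simeq R\Gamma_{\et}(V,\Zn)$, naturally in $k$-schemes $V$ of finite type. This is \cite[Theorem 1.6]{ELSO} combined with the rigidity theorem of \cite{Ba}. For smooth $V$ and arbitrary $c$ it follows from (B).

\begin{lemma}\label{coefficients}
Multiplication defines an isomorphism
$$\bigoplus_{a,i,e\geq 0}(K^M_a(k)/n\otimes\Lee_i)\cdot\beta^e\stackrel{\cong}{\longrightarrow}E^{\ast,\ast}(k).$$
The summands with $i\geq j$ give $(f_jE)^{\ast,\ast}(k)$, and those with $i<j$ give $T_j^{\ast,\ast}(k)$.
\end{lemma}
\begin{proof}
The summands with a given $i$ lift to $f_iE$. By (A) and (B) they map isomorphically onto the coefficients of the $i$-th slice. So the slice spectral sequence degenerates. By (A) the filtration is finite in each bidegree.
\end{proof}

\subsection{Etale cobordism}

By (A) and (B), the presheaf $\Gamma_{\infty}(-,T_j)$ on smooth schemes is a finite extension of the presheaves $\Sigma^{2i}R\Gamma_{\et}(-,\Lee_i/n)$, $0\leq i<j$. So it is an \'etale hypersheaf with homotopy sheaves $\Lee_i/n$ in the degrees $2i<2j$. If $c<\infty$, the same holds on all schemes of finite type, by (C).

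\begin{defn}
For smooth $X$ we set $\hMU^p_{\et}(X;\Zn)=\pi_{-p}\lim_j\Gamma_{\infty}(X,T_j)$. The map $\phi$ is induced by the maps $\Gamma_q(X,E)\to\Gamma_{\infty}(X,T_j)$.
\end{defn}

\begin{remark}
{\rm By (A) and (B), for $q\geq 0$ the map $\Gamma_q(-,E)\to\Gamma_{\infty}(-,T_j)$ is bijective on \'etale homotopy sheaves in degrees below $2j$. So our theory is the Postnikov completion of the \'etale sheafification of algebraic cobordism. Over a separably closed field this sheaf is constant. The \'etale realization, which sends $MGL$ to $\hMU$, identifies it with $MU/n$, and we recover the theory and the map of \cite{Q1}. Over other fields our theory carries the Galois twist, as proposed in the introduction of \cite{Q2}. For $c<\infty$ it is the Bott-inverted theory of \cite{ELSO}.}
\end{remark}

\subsection{The upper bound}

\begin{proof} {\bf of Theorem \ref{upper}.}
We have $\cd_{\ell}X\leq 2d+c$, and $\cd_{\ell}X\leq\delta$ if $X$ is affine. So the Zariski sheaves $\Hh^b=R^b\epsilon_{\ast}\Zn$ on $X$ vanish for $b>\delta$. By (B), motivic and \'etale cohomology of $X$ agree in weights at least $\delta$. Then (A) gives
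\begin{equation}\label{vanishing}
(f_jE)^{p,q}(X)=0\quad\mbox{if } q\geq\delta\mbox{ and } p+2j>\cd_{\ell}X.
\end{equation}
Hence $\lim_j\Gamma_{\infty}(X,f_jE)=0$, and $\hMU^p_{\et}(X;\Zn)$ is the colimit of the groups $E^{p,q}(X)$ along $\beta$.

Let $C$ be the cofiber of $\beta:E\to\Sigma^{0,1}E$. By (A) and (B), the group $C^{p,q}(X)$ has a finite filtration whose graded pieces are subquotients of
$$H^{p-q-1+i}_{\mathrm{Zar}}(X,\Hh^{q+1+i})\otimes\Lee_i,\qquad i\geq 0.$$
Such a group vanishes unless $q+1-p\leq i\leq\delta-1-q$. Therefore $C^{p,q}(X)=0$ if $q\geq\delta$ or $2q-p\geq\delta-1$. Now consider the exact sequence
$$C^{p-1,q}(X)\to E^{p,q}(X)\stackrel{\beta}{\to}E^{p,q+1}(X)\to C^{p,q}(X).$$
It shows that $\beta$ is bijective in the range of the first assertion. It also shows that $\beta$ is injective if $q\geq\delta$ or $2q-p\geq\delta-2$, that is, if $e(p,q)\leq 0$. Both ranges are stable under increasing $q$. Since $e(p,q+1)=e(p,q)-1$, the theorem follows.
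\end{proof}

\section{Classes that survive on an affine open subscheme}

In this section $k$ is infinite and $c<\infty$. We first construct ample divisors over which a given \'etale morphism has only trivial residue field extensions. Along such a divisor a given \'etale class comes from weight zero. By duality this restricts the classes that can be supported on the divisor.

\subsection{Divisors that split an \'etale morphism}

We call an \'etale morphism $U\to V$ {\em split at} $x\in V$ if its fiber over $x$ is a disjoint union, possibly empty, of copies of $\Spec\kappa(x)$.

\begin{lemma}\label{splitting}
Let $\bar A$ be a normal integral projective $k$-scheme of dimension $d\geq 1$, and let $U\to\bar A$ be \'etale and of finite type. There is a closed subset $D\subset\bar A$ with affine complement such that $U$ is split at every point of $D$.
\end{lemma}
\begin{proof}
Let $\eta$ be a point of $\bar A$ and $G$ the absolute Galois group of $\kappa(\eta)$. Let $N$ be the kernel of the action of $G$ on the geometric fiber of $U$. The field $\kappa(\eta)$ contains $\zeta$ and is therefore not formally real. So $G$ is torsion free, by the Artin--Schreier theorem. The compact set $\{g^{d!}:g\notin N\}$ does not contain $1$, hence it misses an open normal subgroup $N'\subset N$. Then every subgroup of $G/N'$ of order at most $d$ is contained in $N/N'$.

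We spread this out. There is an affine open neighbourhood $V$ of $\eta$ such that, over the reduced scheme $C=V\cap\overline{\{\eta\}}$, the following holds. The group $N'$ corresponds to an \'etale Galois cover $\Spec\Oh(C)[t]/(f)$ with $f$ monic, and $U_C$ is the finite \'etale cover associated with a $G/N$-set. Let $x\in C$, and suppose that $f$ has a root in an extension of $\kappa(x)$ of separable degree at most $d$. Then the decomposition group at $x$ has order at most $d$, so $U$ is split at $x$.

By noetherian induction, finitely many such sets $C$ cover $\bar A$. Lift each $f$ to a monic polynomial over the corresponding ring $\Oh(V)$. Let $\pi:B\to\bar A$ be the normalization of $\bar A$ in a common splitting field of these lifts. Their roots are integral over $\Oh(V)$. Hence $f$ has a root in $\kappa(b)$ for every $b\in\pi^{-1}(C)$.

Choose an ample line bundle $L$ on $\bar A$ such that $\pi^{\ast}L$ is the $d$-th power of a very ample bundle. Vanishing at $d+1$ distinct geometric points imposes $d+1$ independent conditions on the sections of $\pi^{\ast}L$. The tuples of $d+1$ distinct points lying in a common fiber of $\pi$ form a scheme of dimension at most $d$. Therefore the zero set $H$ of a general section has at most $d$ points in each geometric fiber of $\pi$.

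Put $D=\pi(H)$. As $\bar A$ is normal, $D$ is the zero set of the norm of this section. The norm is a section of a power of $L$, so $\bar A-D$ is affine. Every $x\in D$ lies under a point of $H$ of separable degree at most $d$ over $\kappa(x)$. Hence $U$ is split at $x$.
\end{proof}

\subsection{A criterion for nonvanishing}

\begin{prop}\label{criterion}
Let $A$ be smooth and quasi-projective of pure dimension $d\geq 1$. Let $\lambda:E^A\to\Sigma^{-t,w}E$ be a map of $MGL$-modules with $w+d\geq 1$. Let $\xi\in E^{\ast,\ast}(A)$ be a class such that $\lambda(\xi)\in E^{\ast,\ast}(k)$ is not divisible by $\beta^{w+d}$. Then the restriction of $\xi$ to some affine open subscheme of $A$ is nonzero.
\end{prop}
\begin{proof}
Passing to a suitable component, we may assume that $A$ is connected. By Lemma \ref{coefficients} we can choose $T=T_j$ such that the image of $\lambda(\xi)$ in $T^{\ast,\ast}(k)$ is not divisible by $\beta^{w+d}$. From now on we regard $\lambda$ as a map to $\Sigma^{-t,w}T$. Choose a normal projective compactification $\bar A$ whose boundary $Z=\bar A-A$ is the support of an effective Cartier divisor. For $\bar A$-schemes $V$ of finite type and $0\leq q\leq\infty$ put
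$$\Fh_q(V)=\map\bigl(M,\ \fib(\Gamma_q(V,T)\to\Gamma_q(V\times_{\bar A}Z,T))\bigr).$$

{\em Step 1: duality.} The spectrum $\Sigma^{\infty}A_+$ is dualizable \cite{EK}. So for every $MGL$-module $N$, purity and the Thom isomorphism give
$$\map_{MGL}(E^A,N)\simeq\map(M,N\wedge A_+)\simeq\map(M,\Sigma^{2d,d}\pi_!\pi^{\ast}N),$$
where $\pi$ is the structure map of $A$. This is natural in $N$ and compatible with open immersions. It identifies $\lambda$ with an element of $\pi_{t-2d}\Fh_{w+d}(\bar A)$. For a closed subset $D\subset\bar A$, let $E^A_D$ be the fiber of $E^A\to E^{A-D}$. The localization sequence for $\pi_!$ gives
\begin{equation}\label{duality}
\Hom_{MGL}(E^A_D,\Sigma^{-t,q-d}T)\cong\pi_{t-2d}\Fh_q(D).
\end{equation}
Under these identifications, restriction from $E^A$ to $E^A_D$ corresponds to pullback from $\bar A$ to $D$.

{\em Step 2: a hypercover.} Let $V^{\circ}$ be the spectrum of the largest \'etale $k$-subalgebra of $\Oh(V)$. Define $\Fh'$ in the same way as $\Fh_0$, with the presheaf $V\mapsto\Gamma_0(V^{\circ},T)$ in place of $\Gamma_0(-,T)$. There are maps $\Fh'\to\Fh_0\to\Fh_{\infty}$.

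By Lemma \ref{coefficients}, the homotopy groups of $\Gamma_0(V^{\circ},T)$ lie in degrees between $0$ and $2j$. The \'etale stalks of this presheaf have homotopy groups $(\Lee_i/n)\cdot\beta^i$ in the degrees $2i<2j$. By (C), they map isomorphically to the stalks of $\Gamma_{\infty}(-,T)$. So on the small \'etale site of $\bar A$, the hypersheaf $\Fh_{\infty}$ is the one associated with $\Fh'$.

By Verdier's hypercovering theorem \cite{DHI}, the image of $\lambda$ in $\pi_{t-2d}\Fh_{\infty}(\bar A)$ comes from a class
$$\lambda'\in\pi_{t-2d}\mathrm{Tot}\,\Fh'(U_{\bullet})$$
for some \'etale hypercover $U_{\bullet}$ of $\bar A$ with terms of finite type. The homotopy groups of $\Fh'$ are bounded above. So this group depends only on finitely many terms $U_0,\ldots,U_r$, and we may assume that $U_{\bullet}$ is its own $r$-coskeleton.

{\em Step 3: the divisor.} Apply Lemma \ref{splitting} to $U_0\sqcup\ldots\sqcup U_r$. Over the resulting set $D$ these schemes have trivial residue field extensions. Hence $U_{\bullet}\times_{\bar A}D$ is a bounded Nisnevich hypercover of $D$. As $\Fh_0$ satisfies Nisnevich descent, $\lambda'$ defines a class $\lambda_0\in\pi_{t-2d}\Fh_0(D)$. It has the same image in $\pi_{t-2d}\Fh_{\infty}(D)$ as $\lambda$. By (\ref{duality}) we obtain a map $\lambda_0:E^A_D\to\Sigma^{-t,-d}T$ and an integer $N$ with
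$$\beta^N\circ\lambda|_{E^A_D}=\beta^{N+w+d}\circ\lambda_0.$$

The scheme $X=A-D$ is the complement of a Cartier divisor in $\bar A-D$, so it is affine. If $\xi$ vanished on $X$, it would lift to a class $\xi'$ in $E^A_D$, and we would get $\beta^N\lambda(\xi)=\beta^{N+w+d}\lambda_0(\xi')$. But $\beta$ is injective on $T^{\ast,\ast}(k)$ by Lemma \ref{coefficients}. This contradicts the choice of $T$.
\end{proof}

\section{Cycles with \'etale class of high filtration}

We assume $c<\infty$. The Moore spectrum has a self-map of positive degree which is an equivalence in K-theory \cite{Ad}, \cite{HS}. So we can fix an even integer $m>0$ and a class $\alpha\in\pi_m(M)$ whose image generates $\pi_m(ku\wedge M)\cong\Zn$. We set
$$a=2m+2,\qquad s=16m+11.$$
This section is devoted to the following statement. The point is that $a$ and $s$ do not depend on $i$.

\begin{prop}\label{chain}
There is a finite separable extension $k_1/k$ with the following property. Let $k'$ be an infinite field algebraic over $k_1$. Let $\gamma$ be a symbol over $k'$ whose length $2i$ is a positive multiple of $m$. Then there are, over $k'$, a smooth affine scheme $Q$ of pure dimension $s$, the class $x\in MGL^{2a,a}(Q)$ of a smooth closed subscheme, an element $v\in\Lee_i$ not divisible by $\ell$, and an $MGL$-linear map $\lambda_Q:E^Q\to\Sigma^{-2a,i-a}E$ such that:\\
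1. the class $\beta^Nx$ lifts to $f_iE$ for some $N$;\\
2. $\lambda_Q(zx)=\pm v\gamma z$ for all $z\in E^{\ast,\ast}(k')$.
\end{prop}

We first build a singular scheme with these properties and then replace it by a smooth neighbourhood. Signs play no role, and we suppress them.

\subsection{Cell complexes of affine schemes}

We use pointed affine $k$-schemes, not necessarily of finite type, in the manner of Gersten's homotopy theory of rings \cite{Ge}. A pushout of affine schemes along a closed immersion is called a Milnor square. By a theorem of Elmanto, Hoyois, Iwasa and Kelly \cite{EHIK}, the functor $Y\mapsto F^Y$ sends Milnor squares to cartesian squares, for every motivic spectrum $F$. We write $\tilde F^Y$ for the reduced summand of $F^Y$.

We form wedges, smash products and reduced double mapping cylinders by such pushouts, with $\A^1$ as the interval. A finite pointed simplicial set $K$ has a realization $|K|$, obtained by gluing algebraic simplices. For example, the circle is realized by $\A^1/\{0,1\}$, which we also denote by $S^1$. Let $J$ be the variety of idempotent $3\times 3$ matrices of rank one. It is affine of dimension $4$, and it is an affine bundle over $\Pro^2$.

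Let $Y$ be obtained by these operations from $\Gm$, $J$ and the schemes $|K|$. Then $\one^Y$ is dualizable, and $F^{Y'}\wedge\one^Y\to F^{Y'\times Y}$ is an equivalence for all $F$ and all affine $Y'$. Indeed, this holds for affine spaces, $\Gm$ and $J$, and it passes to products and, by excision, to the above pushouts. So $\tilde F^Y$ is the function spectrum from $[Y]$ to $F$, where $[Y]$ is the dual of $\tilde{\one}^Y$. The functor $Y\mapsto[Y]$ preserves the three operations. We have $[|K|]\simeq\Sigma^{\infty}K$ and $[J]\simeq\Sigma^{\infty}\Pro^2$.

Let $\Sing Y=Y(\Delta^{\bullet})$ be the simplicial set of algebraic simplices in $Y$. There are natural maps $\Sing Y\wedge\Sing Y'\to\Sing(Y\wedge Y')$ and $\Sigma^{\infty}\Sing Y\to[Y]$, and they are compatible. A simplicial map $K\to\Sing Y$ is the same as a morphism $|K|\to Y$. By simplicial approximation, finitely many pointed maps from a finite complex $P$ to spaces $\Sing Y$ are therefore realized by morphisms from a single $|K|$, where $K\simeq P$ has the dimension of $P$.

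\subsection{Two attaching maps}

Let $R=S^1\cup_n e^2$ be the Moore space. Then $\widetilde{MGL}{}^{p+2,q}(R)=E^{p,q}(k)$ and $\tilde E^R=\Sigma^{-2}M\wedge E$. The collapse onto the top cell induces a map $\sigma:\Sigma^{-2}E\to\tilde E^R$, and $\mu$ defines a retraction of $\sigma$.

\begin{lemma}\label{moore}
Let $z\in E^{p,q}(k)$ be a class whose Bockstein in $MGL^{p+1,q}(k)$ is divisible by $n$. Regard $z$ as an integral class on $R$. Then multiplication by $z$, as a map $E\to\Sigma^{p+2,q}\tilde E^R$, is the action of $z$ on $E$ followed by $\sigma$.
\end{lemma}
\begin{proof}
The composite of this map with the projection to the cofiber of $\sigma$ is multiplication by the Bockstein of $z$ on $E$. This is zero, so the map factors through $\sigma$. We identify the factor by applying the retraction.
\end{proof}

Let $h\in\widetilde{MGL}{}^{2,1}(J)$ be the hyperplane class. The classes $h$ and $h^2$ form a basis of the reduced cobordism of $J$. A line bundle on an affine scheme of finite type and dimension at most $2$ is generated by three sections, so it is classified by a morphism to $J$.

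For $u\in k^{\times}$, the line bundle with monodromy $u^{\pm 1}$ on the circle gives a map $\iota_u:S^1\to\Sing J$ with $\iota_u^{\ast}h=\{u\}$. We have $\iota_u^{\ast}h^2=0$, since products vanish on a suspension. In the same way, the line bundle with monodromy $\zeta^{\pm 1}$ on the realization of a triangulation of $R$ gives a map $\tau:R\to\Sing J$. The class $\tau^{\ast}h\in E^{0,1}(k)$ has Bockstein $\{\zeta\}$.

Consider the space $P$ and the scheme $S$ defined by
$$P=S^1\wedge R^{\wedge m},\qquad S=S^1\wedge J^{\wedge m}.$$
Let $f=1\wedge\tau^{\wedge m}:P\to\Sing S$. By duality and the Freudenthal theorem, $\alpha$ is represented by a map of spaces $S^{2m-1}\wedge R\to S^{m+1}$. For a symbol $\gamma=\{u_1,\ldots,u_m\}$ let $g_{\gamma}$ be the composite
$$P\longrightarrow S^{2m-1}\wedge R\stackrel{\alpha}{\longrightarrow}S^{m+1}\longrightarrow\Sing S.$$
Here the first map collapses $m-1$ factors $R$ onto their top cells, and the last map is $1\wedge\iota_{u_1}\wedge\ldots\wedge\iota_{u_m}$.

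The module $\tilde E^S$ has a basis consisting of suspended monomials in $h_1,\ldots,h_m$. Let $\omega$ be the suspension of $h_1\cdots h_m$, and let $\varepsilon:\tilde E^S\to\Sigma^{-2m-1,-m}E$ be the coefficient of $\omega$. The top cell of $P$ gives a map $\sigma:\Sigma^{-2m-1}E\to\tilde E^P$. It has a retraction $\rho$, obtained by using $\mu$ once for each factor $R$.

\begin{lemma}\label{attaching}
There are a finite separable extension $k_1/k$ and an element $\vartheta\in\Lee_{m/2}$, not divisible by $\ell$, such that over every extension of $k_1$ and for every symbol $\gamma$ of length $m$ we have
$$f^{\ast}=\sigma\circ\beta^m\circ\varepsilon,\qquad g_{\gamma}^{\ast}=\sigma\circ\vartheta\gamma\beta^{m/2}\circ\varepsilon$$
as maps of $MGL$-modules $\tilde E^S\to\tilde E^P$.
\end{lemma}
\begin{proof}
We first work over a separable closure $k_s$. By Lemma \ref{coefficients}, the image of $\alpha$ in $E^{-m,0}(k_s)$ has the form $\vartheta\beta^{m/2}$ with $\vartheta\in\Lee_{m/2}$. By Suslin's theorem \cite{Su}, $K(k_s)$ and $ku$ have equivalent $\ell$-completions. So the orientation $MGL\to KGL$ sends this class to a generator of $K_m(k_s;\Zn)$. Hence $\ell$ does not divide $\vartheta$.

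By Lemma \ref{coefficients} again, $E^{0,1}(k_s)$ is generated by $\beta$, and $E^{p,q}(k_s)=0$ if $p$ is odd or positive. In particular, an $MGL$-linear map $E\to\Sigma^{p,q}E$ with $p$ even is determined by its value on $1$. This gives the following statements over $k_s$:
\begin{itemize}
\item $\tau^{\ast}h=\beta$, and $\tau^{\ast}h^2=0$ in $E^{2,2}$;
\item the Bocksteins of $\beta$ and of $\alpha$ are divisible by $n$;
\item $\alpha$ acts on $E$ as $\vartheta\beta^{m/2}$.
\end{itemize}
By continuity they hold over a finite separable extension $k_1$, hence over all its extensions. Lemma \ref{moore}, applied to $\beta$ in each of the $m$ factors in turn, gives the formula for $f^{\ast}$. Applied to $\alpha$, it gives the formula for $g_{\gamma}^{\ast}$.
\end{proof}

\subsection{The telescope and its smooth neighbourhood}

\begin{proof} {\bf of Proposition \ref{chain}.}
Take $k_1$ and $\vartheta$ from Lemma \ref{attaching} and work over $k'$. Write $2i=jm$ and $\gamma=\gamma_1\cdots\gamma_j$ with symbols $\gamma_r$ of length $m$. Put $v=\vartheta^j$. As $\Lee/\ell$ is a domain, $\ell$ does not divide $v$.

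{\em Step 1: the telescope.} Let $S_1,\ldots,S_j$ be copies of $S$, and let $S_0$ and $S_{j+1}$ be points. Consider the diagram
$$S_0\longleftarrow P_0\stackrel{f}{\longrightarrow}S_1\stackrel{g_{\gamma_1}}{\longleftarrow}P_1\stackrel{f}{\longrightarrow}\cdots\stackrel{f}{\longrightarrow}S_j\stackrel{g_{\gamma_j}}{\longleftarrow}P_j\longrightarrow S_{j+1}.$$
Here each $P_r$ is a realization of $P$ on which the indicated maps are morphisms of schemes. We also arrange that the collapse of $P$ onto its top cell is realized by a morphism $P_0\to(S^1)^{\wedge(2m+1)}$.

Let $Y$ be the affine scheme obtained by attaching the reduced cylinders on the $P_r$ to the wedge of the $S_r$ along these maps. There is a cofiber sequence
\begin{equation}\label{telescope}
\bigoplus_{r=1}^{j}\Sigma^{-1}\tilde E^{S_r}\longrightarrow\bigoplus_{r=0}^{j}\Sigma^{-1}\tilde E^{P_r}\longrightarrow\tilde E^Y.
\end{equation}
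On the summand of $S_r$, the first map has the component $f^{\ast}$ at $P_{r-1}$ and the component $-g_{\gamma_r}^{\ast}$ at $P_r$.

Let $\sigma_r\in\widetilde{MGL}{}^{a,0}(Y)$ be the image of the top class of $P_r$. We evaluate (\ref{telescope}) on the class $\omega$ of $S_r$. By Lemma \ref{attaching} this gives $\beta^m\sigma_{r-1}=\vartheta\gamma_r\beta^{m/2}\sigma_r$, and so
\begin{equation}\label{relation}
\beta^{2i}\sigma_0=v\gamma\beta^{i}\sigma_j.
\end{equation}
Multiplication by $v\in\Lee_i$ factors through $f_iE$. Hence $\beta^{2i}\sigma_0$ maps to zero in $T_i^{\ast,\ast}(Y)$.

{\em Step 2: the functional.} For $0\leq r\leq j$ put
$$z_r=\beta^{rm/2}\,\vartheta^{j-r}\,\gamma_{r+1}\cdots\gamma_j:E\longrightarrow\Sigma^{0,i}E.$$
Then $z_{r-1}\circ\beta^m=z_r\circ\vartheta\gamma_r\beta^{m/2}$. By Lemma \ref{attaching}, the map on the middle term of (\ref{telescope}) with components $z_r\circ\rho$ vanishes on the first term. So it extends to an $MGL$-linear map $\lambda_Y:\tilde E^Y\to\Sigma^{-a,i}E$. For $z\in E^{\ast,\ast}(k')$ we have
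\begin{equation}\label{value}
\lambda_Y(z\sigma_0)=z_0(z)=v\gamma z.
\end{equation}

{\em Step 3: an algebraic cycle.} Let $W$ be the smooth affine quadric $\sum_{r=1}^a x_ry_r=x_0(1-x_0)$ of dimension $2a$, a model of the motivic sphere \cite{ADF}. Let $x\in MGL^{2a,a}(W)$ be the class of the smooth subvariety $x_0=x_1=\ldots=x_a=0$. We claim that there is a morphism $(S^1\wedge\Gm)^{\wedge a}\to W$ along which $x$ pulls back to the standard generator.

Use coordinates $(u_r,t_r)$ on $(\A^1\times\Gm)^a$. The divisor $1-u+ut=0$ misses the loci $u=0$, $u=1$ and $t=1$. It defines the line bundle with gluing function $t$ on $S^1\wedge\Gm$, so its class is the generator. The product $V$ of $a$ such divisors is a closed subscheme of $(S^1\wedge\Gm)^{\wedge a}$ that misses the base point.

The function $\chi=\prod_r u_r(1-u_r)(1-t_r)$ is invertible near $V$, and the functions $x_r=\chi\cdot(1-u_r+u_rt_r)$ are defined on the smash product. Their zero scheme is the disjoint union of $V$ and a subscheme supported at the base point. Choose a function $x_0$ which is $0$ on the first and $1$ on the second. Then $x_0(1-x_0)=\sum x_ry_r$ for suitable $y_r$. This gives a morphism to $W$. The pullback of $x$ is the Thom class of $V$, which is the product of the $a$ divisor classes. The claim follows.

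Now collapse everything in $Y$ except the cylinder on $P_0$. This gives a morphism $Y\to S^1\wedge P_0\to(S^1)^{\wedge a}$ representing $\sigma_0$. We obtain a morphism
$$Y'=Y\times\Gm^a\longrightarrow W$$
along which $x$ pulls back to $\sigma_0\times\{t_1,\ldots,t_a\}$. By (\ref{relation}), the class $\beta^{2i}x$ vanishes in $T_i^{\ast,\ast}(Y')$.

{\em Step 4: a smooth neighbourhood.} The ring $\Oh(S)$ embeds into $\Oh(\A^1\times J^m)$, and the cylinders are glued from cells of dimension at most $2m+2$. So $\Oh(Y')$ embeds into a finitely generated algebra of dimension at most $4m+1+a=6m+3$. The same bound then holds for every finitely generated subalgebra of $\Oh(Y')$. By continuity, $Y'\to W$ factors through an affine scheme $Y_0$ of finite type and of dimension at most $6m+3$, on which $\beta^{2i}x$ already vanishes in $T_i$-cohomology.

As $k'$ is infinite, a general linear projection $Y_0\to\A^{12m+7}$ is finite and injective on geometric points. Hence $Y_0\to W\times\A^{12m+7}$ is a universal homeomorphism onto a closed subscheme $Y_1$. The target has dimension $2a+12m+7=s$.

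Etale cohomology with torsion coefficients is invariant under universal homeomorphisms. By Gabber's theorem \cite{Ga}, the cohomology of $Y_1$ is the colimit of the cohomology of its affine \'etale neighbourhoods in $W\times\A^{12m+7}$. By (A) and (C), both statements carry over to $\Gamma_{\infty}(-,T_i)$. So there is such a neighbourhood $Q$ on which $x$ vanishes in $\pi_{-2a}\Gamma_{\infty}(Q,T_i)$. This is the first assertion. Since $Q\to W$ is smooth, $x$ remains the class of a smooth closed subscheme.

The morphism $Y'\to W$ factors through $Y_1$, hence through $Q$. Let $\lambda_Q$ be the composite
$$E^Q\longrightarrow E^{Y'}\longrightarrow\Sigma^{-a,-a}\tilde E^Y\stackrel{\lambda_Y}{\longrightarrow}\Sigma^{-2a,i-a}E,$$
where the second map is the reduced part of the coefficient of $\{t_1,\ldots,t_a\}$. The second assertion follows from (\ref{value}).
\end{proof}

\section{Optimality of the exponent}

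We now apply the criterion of Section 3 to a product of a projective space, a torus and, if $c$ is large, the scheme $Q$ of Section 4. The constant in Theorem \ref{main} is $s=16m+11$.

\medskip
\begin{proof} {\bf of Theorem \ref{main}.}
Let $k_1$ be as in Proposition \ref{chain}, and let $k'$ be the fixed field of an $\ell$-Sylow subgroup of its absolute Galois group. Then $k'$ is infinite, $\cd_{\ell}\,k'=c$, and $H^c(k',\Z/\ell)\neq 0$. By the norm residue theorem there is a symbol $g$ of length $c$ over $k'$ which is nonzero modulo $\ell$.

It suffices to find $X$ and $\xi$ over $k'$, with $\beta^{e-1}\xi\neq 0$ and $\beta^N\xi=0$ for some $N$. For by continuity they descend to a finite separable extension of $k$, and we may then regard $X$ as a smooth affine $k$-scheme.

Put $r=2q-p\geq 0$. Let $p'=p$ if $p>\delta$. Otherwise let $p'$ be that one of $\delta+1$ and $\delta+2$ which has the parity of $p$. In both cases
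$$p'>\delta\quad\mbox{and}\quad e=\delta-(p'+r)/2.$$

{\em The numerical data.} We look for nonnegative integers $i,b,r_1,r_2$ with $m\mid 2i$. Put $(a',s')=(0,0)$ if $i=0$, and $(a',s')=(a,s)$ if $i>0$. We require
\begin{equation}\label{data}
\begin{array}{c}
2(a'+i+b)+r=p',\qquad a'+b\geq p-q,\qquad r_1+r_2=r,\\[1mm]
s'+b+r_1\leq d,\qquad 2i+r_2\leq c.
\end{array}
\end{equation}

Suppose that the first condition of the theorem holds. Take $i=0$ and $b=(p'-r)/2$, so that $b\geq p-q$. If $p>\delta$, then $b=p-q\leq d$. Otherwise $2b\leq\delta+2-(c-d+1)=2d+1$, and again $b\leq d$. Moreover $b+r=\delta-e<\delta$. This shows that $b=p'-(b+r)$ is positive, and that we can write $r=r_1+r_2$ with $r_1\leq d-b$ and $r_2\leq c$.

Suppose that the second condition holds but the first does not. Then $r\leq c-d$. Take $r_1=0$ and $r_2=r$. Choose $b$ with $d-s-m/2<b\leq d-s$ such that the even number $2i=p'-r-2a-2b$ is divisible by $m$. Then $b\geq 0$ and $a+b\geq d-s\geq p-q$. Furthermore,
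$$2i\geq(\delta+1)-(c-d)-2a-2(d-s)=1+2(s-a)>0,$$
$$2i+r<(\delta+2)-2a-2(d-s)+m=c-(d-2s)-(3m+2)\leq c.$$
So (\ref{data}) can be satisfied in both cases.

{\em The class.} Write $g=\gamma\gamma'\gamma''$ with symbols of lengths $2i$, $r_2$ and $c-2i-r_2$. If $i>0$, let $Q,x,v,\lambda_Q$ be given by Proposition \ref{chain} for $\gamma$. If $i=0$, let $Q=\Spec k'$, $x=1$, $v=1$ and $\lambda_Q=\mathrm{id}$. Put
$$A=Q\times\Pro^b\times\Gm^{d-s'-b},\qquad\xi_0=x\cdot h^b\cdot\{t_1,\ldots,t_{r_1}\}\cdot\gamma',$$
where $h$ is the hyperplane class and $t_1,t_2,\ldots$ are the coordinates of the torus. Choose $v'\in\Lee_{a'+b-(p-q)}$ not divisible by $\ell$. The class $\xi=v'\xi_0$ has bidegree $(p,q)$.

For large $N$ the class $\beta^N\xi_0$ lifts to $f_iE$. Its cohomological degree is $p'-2i$, and $p'>\delta$. By (\ref{vanishing}) it is zero on every affine open subscheme of $A$. The same then holds for $\beta^N\xi$.

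{\em Nonvanishing.} Define $\lambda:E^A\to\Sigma^{-t,w}E$, for the appropriate $t$, as follows. Take the coefficient of $h^b\{t_1,\ldots,t_{r_1}\}$, apply $\lambda_Q$, and multiply by $\gamma''$. The weight of this map is
$$w=-(b+r_1)+(i-a')+(c-2i-r_2)=c-(p'+r)/2.$$
Thus $w+d=e$. We have
$$\lambda(\beta^{e-1}\xi)=\pm\beta^{e-1}v'v\,g.$$
Neither $v'v$ nor $g$ is divisible by $\ell$. By Lemma \ref{coefficients}, this class is therefore not divisible by $\beta^e$. Proposition \ref{criterion} yields an affine open subscheme $X\subset A$ on which $\beta^{e-1}\xi\neq 0$.
\end{proof}

\begin{proof} {\bf of Corollary \ref{exponent}.}
Only the bidegrees with $p\leq 2q$ matter. In these, $e(p,q)\leq e(0,0)=\lfloor(\delta-1)/2\rfloor$. Now apply Theorem \ref{upper}, and Theorem \ref{main} with $p=q=0$.
\end{proof}

\section{Quick's conjecture over an arbitrary field}

We no longer assume that $c$ is finite. The case of a point is read off from Lemma \ref{coefficients}. We reduce the general case to that of finite field extensions by a version of Wall's finite domination argument \cite{Wa}.

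\medskip
\begin{proof} {\bf of Theorem \ref{fields}.}
By Lemma \ref{coefficients}, for $X=\Spec k$ the map in degree $p$ is the inclusion
$$\bigoplus_{i\geq 0}K^M_{p+2i}(k)/n\otimes\Lee_i\longrightarrow\prod_{i\geq 0}K^M_{p+2i}(k)/n\otimes\Lee_i.$$
So the second and third conditions are equivalent, and the first implies them.

Assume the third condition. The fiber of $\Gamma_{\infty}(X,E)\to\lim_j\Gamma_{\infty}(X,T_j)$ is $\lim_j\Gamma_{\infty}(X,f_jE)$. So it suffices to prove the following claim.

{\em Claim}: For every smooth $X$ there is a constant $C$ such that $\Gamma_{\infty}(X,f_jE)$ is $(2j-C)$-connective for all $j$.

Let first $k'/k$ be a finite separable extension. By Bass and Tate \cite[I, \S 5]{BT}, the $K^M_{\ast}(k)$-module $K^M_{\ast}(k')$ is generated in degrees less than $[k':k]$. Hence $K^M_{\ast}(k')/n$ vanishes in large degrees, and Lemma \ref{coefficients} gives the claim for $\Spec k'$.

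In general, $\beta$ and $X$ are defined over a finitely generated subfield $k_0\subset k$ containing $\zeta$. Let $\pi:X_0\to\Spec k_0$ be a smooth model of $X$, and let $d=\dim X$. The field $k_0$ and its finitely generated extensions are not formally real, so they have finite cohomological dimension. We work with \'etale hypersheaves of spectra, for which Postnikov towers converge over these fields. Put $\Dh=\pi_{\ast}M$. Its stalk is bounded below and has finite homotopy groups.

Let $\Gh$ be a hypersheaf on $\Spec k_0$ whose stalk is bounded below with finitely generated homotopy groups. Then
\begin{equation}\label{projection}
\Gh\wedge\Dh\longrightarrow\pi_{\ast}\pi^{\ast}(\Gh\wedge M)
\end{equation}
is an equivalence, and both sides commute with finitely generated extensions of $k_0$. We can check this on stalks. There the map is an equivalence for finite spectra, and both sides lower connectivity by at most $2d$. The statement on base change follows from the invariance of \'etale cohomology under extensions of separably closed fields.

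Let $\Gh_j$ be the restriction of $\Gamma_{\infty}(-,f_jE)$ to the small \'etale site of $k_0$. Let $K$ run through the finitely generated extensions of $k_0$ in $k$. By (\ref{vanishing}), the presheaf $\Gamma_{\infty}(-,f_jE)$ on smooth $K$-schemes is a hypersheaf with homotopy sheaves $\Lee_i/n$ in the degrees $2i\geq 2j$. So it is the pullback of $\Gh_j$. Consider the exact functors
$$\Phi_j(\Hh)=\colim_K\,\Gamma(K_{\et},\Gh_j\wedge\Hh).$$
By (\ref{projection}) and continuity, $\Phi_j(\Dh)\simeq\Gamma_{\infty}(X,f_jE)\wedge M$. The homotopy groups of $\Gamma_{\infty}(X,f_jE)$ are annihilated by $n$, so they embed into those of $\Phi_j(\Dh)$.

Consider the hypersheaves $\Hh$ for which there is a $C$ such that $\Phi_j(\Hh)$ is $(2j-C)$-connective for all $j$. They form a thick subcategory. It contains $\Sigma^{\infty}V_+$ for every finite \'etale $k_0$-scheme $V$, since $\Phi_j(\Sigma^{\infty}V_+)\simeq\Gamma_{\infty}(V_k,f_jE)$. It remains to show that $\Dh$ is a retract of a finite extension of shifts of such sheaves.

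Every homotopy class in a stalk is represented over a finite \'etale scheme. So by attaching finitely many cells in each degree we obtain, for every $N$, a finite extension $\Dh_N$ of this kind and a map $\Dh_N\to\Dh$ with $N$-connective cofiber.

By (\ref{projection}) we have $H\Z\wedge\Dh\simeq R\pi_{\ast}\Zn$. This complex has finite cohomology sheaves, placed in degrees between $0$ and $2d$. Hence for every abelian sheaf $B$ and every $t>\cd\,k_0+1$ we get
$$\Hom(\Dh,\Sigma^tHB)=\mathrm{Ext}^t(R\pi_{\ast}\Zn,B)=0.$$
By convergence of Postnikov towers, the map $\Dh\to\Dh/\Dh_N$ is zero for large $N$. Then $\Dh$ is a retract of $\Dh_N$, and the claim follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ad} J. F. Adams, On the groups $J(X)$ IV, Topology 5 (1966).
\bibitem{AE} N. Addington, E. Elmanto, The Lichtenbaum--Quillen dimension of complex varieties, arXiv:2312.06930.
\bibitem{ADF} A. Asok, B. Doran, J. Fasel, Smooth models of motivic spheres and the clutching construction, Int. Math. Res. Not. (2017).
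\bibitem{Ba} T. Bachmann, Rigidity in \'etale motivic stable homotopy theory, Algebr. Geom. Topol. 21 (2021).
\bibitem{BBX} T. Bachmann, R. Burklund, Z. Xu, Motivic stable stems and Galois approximations of cellular motivic categories, arXiv:2503.12060.
\bibitem{BEO} T. Bachmann, E. Elmanto, P. A. {\O}stv{\ae}r, Stable motivic invariants are eventually \'etale local, arXiv:2003.04006.
\bibitem{BT} H. Bass, J. Tate, The Milnor ring of a global field, in: Algebraic K-theory II, Lecture Notes in Math. 342, Springer, 1973.
\bibitem{BE} S. Bloch, H. Esnault, The coniveau filtration and non-divisibility for algebraic cycles, Math. Ann. 304 (1996).
\bibitem{CD} D.-C. Cisinski, F. D\'eglise, Triangulated categories of mixed motives, Springer, 2019.
\bibitem{DHI} D. Dugger, S. Hollander, D. Isaksen, Hypercovers and simplicial presheaves, Math. Proc. Cambridge Philos. Soc. 136 (2004).
\bibitem{EHIK} E. Elmanto, M. Hoyois, R. Iwasa, S. Kelly, Milnor excision for motivic spectra, J. Reine Angew. Math. 779 (2021).
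\bibitem{EK} E. Elmanto, A. Khan, Perfection in motivic homotopy theory, Proc. London Math. Soc. 120 (2020).
\bibitem{ELSO} E. Elmanto, M. Levine, M. Spitzweck, P. A. {\O}stv{\ae}r, Algebraic cobordism and \'etale cohomology, Geom. Topol. 26 (2022); arXiv:1711.06258.
\bibitem{Ga} O. Gabber, Affine analog of the proper base change theorem, Israel J. Math. 87 (1994).
\bibitem{Ge} S. Gersten, Homotopy theory of rings, J. Algebra 19 (1971).
\bibitem{GRSO} J. Guti\'errez, O. R\"ondigs, M. Spitzweck, P. A. {\O}stv{\ae}r, Motivic slices and coloured operads, J. Topol. 5 (2012).
\bibitem{HS} M. Hopkins, J. Smith, Nilpotence and stable homotopy theory II, Ann. of Math. 148 (1998).
\bibitem{Ho} M. Hoyois, From algebraic cobordism to motivic cohomology, J. Reine Angew. Math. 702 (2015).
\bibitem{Ko} J. Koll\'ar, Trento examples, in: Classification of irregular varieties, Lecture Notes in Math. 1515, Springer, 1992.
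\bibitem{Q1} G. Quick, Profinite \'etale cobordism, arXiv:math/0506332.
\bibitem{Q2} G. Quick, Stable \'etale realization and \'etale cobordism, Adv. Math. 214 (2007).
\bibitem{Sc} S. Schreieder, Infinite torsion in Griffiths groups, arXiv:2011.15047.
\bibitem{Su} A. Suslin, On the K-theory of local fields, J. Pure Appl. Algebra 34 (1984).
\bibitem{Th} R. W. Thomason, Bott stability in algebraic K-theory, Contemp. Math. 55 (1986).
\bibitem{To} B. Totaro, Torsion algebraic cycles and complex cobordism, J. Amer. Math. Soc. 10 (1997).
\bibitem{Vi} A. Vishik, Torsion motives, arXiv:2106.11382.
\bibitem{Vo} V. Voevodsky, On motivic cohomology with $\Z/l$-coefficients, Ann. of Math. 174 (2011).
\bibitem{Wa} C. T. C. Wall, Finiteness conditions for CW-complexes, Ann. of Math. 81 (1965).
\end{thebibliography}

\end{document}
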